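# A short proof of boundary observability for waves with a critically singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jena and Shao proved boundary observability for wave equations with an inverse-square boundary potential and time-dependent lower-order terms. We give a short proof based on the classical Carleman identity and an explicit weight. It uses no Hardy inequality, no convex foliation and no second large parameter. It applies to every bounded convex $C^4$ domain, and to the time interval $(-T,T)$ whenever $T$ exceeds the circumradius.

## 1. Introduction

### Setting

Let $n\ge1$, let $\Omega\subset\mathbb R^n$ be a bounded open set with $C^4$ boundary $\Gamma$, and let $d$ be the distance to $\Gamma$. Near $\Gamma$, the function $d$ is $C^4$ up to the boundary [GT, Lemma 14.16] and $|\nabla d|=1$. There we write $u_\nu=\nabla d\cdot\nabla u$. All functions are real-valued. On $(-T,T)\times\Omega$ consider
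$$
Pu=\Box u+\frac{\sigma}{d^2}u+X\cdot\nabla_{t,x}u+Vu,\qquad \Box=-\partial_t^2+\Delta,
$$
where $-\frac34<\sigma<0$, and $X$ and the product $d\,V$ belong to $L^\infty((-T,T)\times\Omega)$. Define $a\in(0,1)$ by
$$
-\sigma=\tfrac a2\left(1+\tfrac a2\right).
$$
The parameter $q$ of [JS] is $-a$.

A *solution* is a function $u\in C((-T,T);H^1_{\rm loc}(\Omega))\cap C^1((-T,T);L^2_{\rm loc}(\Omega))$ with $Pu=0$ in distributions. This includes classical solutions and finite-energy solutions. Following [ESV1, JS], $u$ is *boundary admissible*, with Neumann trace $\mathcal Nu$, if as $d\to0$
$$
d^{-a}(d^{a/2}u)_\nu\to-\mathcal Nu,\qquad (1+a)\,d^{-1-a/2}u\to-\mathcal Nu,\qquad d^{-a/2}u_t\to0. \tag{1}
$$
As in [ESV1, Definition 2.2], the limits are in $L^2((-T,T)\times\Gamma)$, the level sets of $d$ being identified with $\Gamma$ by normal projection. For weak solutions, a null set of levels is disregarded. The Dirichlet condition $d^{a/2}u\to0$ follows from (1).

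### Known results

The observability inequality in question is
$$
\int_\Omega\big(u_t^2+|\nabla u|^2+u^2\big)(0,x)\,dx\le C\int_{(-T,T)\times\Gamma}(\mathcal Nu)^2 \tag{2}
$$
for boundary admissible solutions.

* Enciso, Shao and Vergara [ESV1] proved (2) for large $T$ when $\Omega$ is a ball and $n\ne2$. They left the optimal time open.
* Jena and Shao [JS, Theorem 1.14] proved (2) in all dimensions, for $T$ large depending on $n,\Omega,\sigma$, when $\Omega$ has a *convex boundary defining function*. This is a positive function $Y\in C^4(\Omega)$ that equals $d$ near $\Gamma$, has exactly one critical point, and has uniformly negative Hessian on vectors tangent to its level sets. To my knowledge, theirs is the only previous proof of this theorem.
* Wei [We] treated the unit ball with $n\ge2$ and $X=V=0$ by spectral methods, for all $\sigma<0$. In that case (2) holds for $T>1$ and fails for $T<1$.

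Related results for time-independent degenerate wave equations are in [Gu, HKT].

### Results

Let $R=\inf_{x_0\in\Omega}\sup_{x\in\Omega}|x-x_0|$. For convex $\Omega$ this is the circumradius.

**Theorem 1.** *Let $\Omega$ be convex and $T>R$. Then (2) holds for every boundary admissible solution, with $C$ depending only on $\Omega$, $\sigma$, $T$, $\|X\|_\infty$ and $\|d\,V\|_\infty$.*

A domain with a convex boundary defining function is convex (see Section 6), so Theorem 1 contains the theorem of Jena and Shao. It also allows the curvature of $\Gamma$ to vanish, and it gives an explicit time independent of $\sigma$. By [We], this time is optimal for balls.

We deduce Theorem 1 from an estimate on truncated domains, which involves no boundary condition. Put
$$
\Omega_\varepsilon=\{x\in\Omega:d>\varepsilon\},\qquad M_\varepsilon=(-T,T)\times\Omega_\varepsilon,\qquad \Sigma_\varepsilon=(-T,T)\times\partial\Omega_\varepsilon,
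$$
$$
\mathcal E[u]=u_t^2+|\nabla u|^2+|\sigma|d^{-2}u^2,\qquad b_\varepsilon[u]=\int_{\Sigma_\varepsilon}d^{-a}\big(u_t^2+u_\nu^2+d^{-2}u^2\big).
$$

**Theorem 2.** *Let $\Omega$ be convex and $T>R$. There are $C,\varepsilon_0>0$, depending on the same data as in Theorem 1, such that for all $0<\varepsilon<\varepsilon_0$ and $u\in C^2(\overline{M_\varepsilon})$,*
$$
\int_{\Omega_\varepsilon}\mathcal E[u](0,x)\,dx\le C\Big(\int_{M_\varepsilon}|Pu|^2+b_\varepsilon[u]\Big). \tag{3}
$$

### What is simpler, and what is borrowed

The proof in [JS] uses a double-exponential weight with two large parameters, built from $Y$. Positivity comes from a long expansion of the zero-order terms together with two sharp pointwise Hardy inequalities. A second defining function is constructed by the Morse lemma, and the two weights are matched so that each estimate absorbs the negative terms of the other.

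Here we divide $u$ by $d^{1+a/2}$ near $\Gamma$. This removes the critical potential and leaves a wave operator $\mathcal L$ in divergence form, for which the classical Carleman identity holds unchanged. We then add $d^{1-a/2}-d^{1-a}$ to the classical quadratic weight near $\Gamma$. The resulting weight $\phi$ is convex in $x$, and $\mathcal L^2\phi$ is negative near $\Gamma$. Thus the singular terms in the identity already have the right sign. This choice of weight is the main new point, and its verification reduces to the one-line formula (11).

Several ingredients are known:

* The power $d^{1-a}$ comes from [ESV1], and its use on convex domains from [ESV2, JS].
* Conjugation by a power of $d$ is the ground-state substitution, or the twisting of [Wa, ESV1]. We use the exponent $1+\frac a2$ where [ESV1] uses $-\frac a2$.
* Convex multipliers with negative bi-Laplacian go back to Morawetz [M].
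* The quadratic weight, and the use of the energy estimate where the weight is small, are standard; see [LTZ].
* As in [S, ESV2, JS], we use two centres. Here they enter only in the last step, and the two weights need no matching.

Below, $\Omega$ is convex until Section 6. Constants $C$, and those implicit in $O(\cdot)$ and $\simeq$, are independent of $u$, $\varepsilon$ and the Carleman parameter $\lambda$. Constants $C_\lambda$ may also depend on $\lambda$.

## 2. Removing the potential

Fix $y\in C^4(\overline\Omega)$ that is positive in $\Omega$ and equals $d$ near $\Gamma$. Then $y\simeq d$. Set
$$
\rho=y^{1+a/2},\qquad m=\rho^2=y^{2+a},\qquad \mathcal Lw=-w_{tt}+m^{-1}\operatorname{div}(m\nabla w).
$$
If $u=\rho w$, then $\rho\mathcal Lw=\Box u-\rho^{-1}(\Delta\rho)u$. By the definition of $a$, we have $\rho^{-1}\Delta\rho=-\sigma d^{-2}+O(d^{-1})$. Also $\rho\nabla w=\nabla u-(1+\frac a2)y^{-1}u\nabla y$. Hence, pointwise,
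$$
m(\mathcal Lw)^2\le2|Pu|^2+C\mathcal E[u],\qquad \mathcal E[u]\simeq m\big(w_t^2+|\nabla w|^2+y^{-2}w^2\big). \tag{4}
$$

For vectors $\xi=(\xi_0,\xi')\in\mathbb R^{1+n}$, write $\langle\xi,\eta\rangle=-\xi_0\eta_0+\xi'\cdot\eta'$, and let $|\xi|$ be the Euclidean norm. For functions $g$ and vector fields $F$, put
$$
Dg=(-g_t,\nabla g),\qquad \operatorname{Div}F=m^{-1}\operatorname{div}_{t,x}(mF).
$$
Then $\mathcal L=\operatorname{Div}D$ and $\operatorname{Div}(gF)=g\operatorname{Div}F+\langle Dg,F\rangle$.

Given $\phi\in C^4$ and a constant $k$, let $H(\xi)=\sum_{\alpha,\beta=0}^n(\partial_\alpha\partial_\beta\phi)\,\xi_\alpha\xi_\beta$, where $\partial_0=\partial_t$, and set
$$
Q(\xi)=2H(\xi)-k\langle\xi,\xi\rangle,\qquad h=\langle D\phi,D\phi\rangle,\qquad Bz=2\langle D\phi,Dz\rangle+(\mathcal L\phi)z.
$$

**Lemma 3 (the classical identity).** *Let $w\in C^2$, $z=e^{\lambda\phi}w$ and $f=e^{\lambda\phi}\mathcal Lw$. Then*
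$$
f\,(kz-Bz)+\operatorname{Div}J=\lambda(Bz)^2+Q(Dz)+\lambda^2\big(Q(D\phi)+2kh\big)z^2-\tfrac12(\mathcal L^2\phi)z^2, \tag{5}
$$
*where*
$$
J=(Bz-kz)Dz+\big((\lambda^2h+k\lambda)z^2-\langle Dz,Dz\rangle\big)D\phi-\tfrac12z^2D\mathcal L\phi.
$$

*Proof.* We have $f=\mathcal Lz+\lambda^2hz-\lambda Bz$. Multiply by $kz-Bz$ and substitute
$$
\begin{aligned}
z\,\mathcal Lz&=\operatorname{Div}(zDz)-\langle Dz,Dz\rangle,\\
z\,Bz&=\operatorname{Div}(z^2D\phi),\\
hz\,Bz&=\operatorname{Div}(hz^2D\phi)-2H(D\phi)z^2,\\
Bz\,\mathcal Lz&=\operatorname{Div}\big(Bz\,Dz-\langle Dz,Dz\rangle D\phi-\tfrac12z^2D\mathcal L\phi\big)-2H(Dz)+\tfrac12(\mathcal L^2\phi)z^2.
\end{aligned}
$$
All four formulas follow from the product rule. For the last one, use
$$
\langle D(Bz),Dz\rangle=2H(Dz)+\operatorname{Div}\big(\langle Dz,Dz\rangle D\phi\big)+z\langle D\mathcal L\phi,Dz\rangle.\qquad\blacksquare
$$

## 3. The weight

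Fix $x_0\in\Omega$, $c\in(0,1)$ and $r>0$, and put $k=1+c$. Let
$$
\psi_0(s)=s^{1-a/2}-s^{1-a}.
$$
Take $0<\delta<\min(1,d(x_0))$ so small that $y=d$ on $\{d\le\delta\}$ and $\psi_0'<0<\psi_0''$ on $(0,\delta]$. This is possible because the term $-s^{1-a}$ dominates both derivatives as $s\to0$.

Let $\theta$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ near $0$, and supported in $[0,\delta)$. Put $\psi(s)=\int_0^s\theta\psi_0'$. Then $\psi=\psi_0$ near $0$, $\psi$ is constant on $[\delta,\infty)$, and
$$
-\delta^{1-a}\le\psi\le0,\qquad \psi'\le0,\qquad \psi''=\theta\psi_0''+\theta'\psi_0'\ge0.
$$
Our weight is
$$
\phi(t,x)=\tfrac12\big(|x-x_0|^2-ct^2-r^2\big)+\psi(d(x)). \tag{6}
$$
It is bounded and $C^4$ on $[-T,T]\times\Omega$.

**Lemma 4.** *On $[-T,T]\times\Omega$,*
$$
Q(\xi)\ge(1-c)|\xi|^2\quad\text{for all }\xi\in\mathbb R^{1+n}, \tag{7}
$$
$$
h\ge r^2+2\phi, \tag{8}
$$
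$$
-\tfrac12\mathcal L^2\phi\ge y^{-2}-C. \tag{9}
$$
*Moreover, near $\Gamma$,*
$$
\phi_\nu\le-\tfrac{1-a}2\,y^{-a},\qquad |D\phi|+y|\mathcal L\phi|+y^2|D\mathcal L\phi|\le Cy^{-a}. \tag{10}
$$

*Proof.* The function $d$ is concave on $\Omega$, being the infimum of the distances to the supporting hyperplanes. Since $\psi$ is convex and nonincreasing, $\psi(d)$ is convex. So $H(\xi)\ge|\xi'|^2-c\xi_0^2$, which gives (7).

On $\{d\le\delta\}$, concavity also gives $(x-x_0)\cdot\nabla d(x)\le d(x)-d(x_0)\le0$. As $\nabla\phi=x-x_0+\psi'(d)\nabla d$, it follows that $|\nabla\phi|\ge|x-x_0|$ throughout $\Omega$, and that $\phi_\nu\le\psi_0'(y)$ near $\Gamma$. The latter gives the first part of (10). The former gives (8):
$$
h=|\nabla\phi|^2-c^2t^2\ge|x-x_0|^2-ct^2\ge r^2+2\phi.
$$

Near $\Gamma$ we have $\phi=\phi_0+y^{1-a/2}-y^{1-a}$, where $\phi_0$ is the quadratic part of (6). There $|\nabla y|=1$, so
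$$
\mathcal L\phi_0=n+c+(2+a)y^{-1}(x-x_0)\cdot\nabla y,\qquad \mathcal Ly^s=s(s+1+a)y^{s-2}+sy^{s-1}\Delta y.
$$
These formulas give the rest of (10). Apply $\mathcal L$ once more. Since $y\in C^4(\overline\Omega)$, we get $\mathcal L^2\phi_0=O(y^{-3})$ and
$$
\mathcal L^2y^s=s(s+1+a)(s-2)(s-1+a)\,y^{s-4}+O(y^{s-3}). \tag{11}
$$
The leading coefficient vanishes for $s=1-a$ and is negative for $s=1-\frac a2$. Hence, for some $\kappa>0$,
$$
-\mathcal L^2\phi=\kappa\,y^{-3-a/2}+O(y^{-3})\quad\text{near }\Gamma.
$$
This exceeds $2y^{-2}$ when $y$ is small. Away from $\Gamma$, both $\mathcal L^2\phi$ and $y^{-2}$ are bounded. This proves (9). $\blacksquare$

## 4. The Carleman estimate

**Proposition 5.** *Let $\phi$ be given by (6). There are $\lambda_0,\varepsilon_0>0$ such that for all $\lambda\ge\lambda_0$, all $0<\varepsilon<\varepsilon_0$, and all $u\in C^2(\overline{M_\varepsilon})$ vanishing near $t=\pm T$,*
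$$
\int_{M_\varepsilon}e^{2\lambda\phi}\mathcal E[u]\le C\int_{M_\varepsilon}\big(e^{2\lambda\phi}|Pu|^2+\lambda u^2\big)+C_\lambda b_\varepsilon[u]. \tag{12}
$$

The term $\lambda u^2$ carries no exponential weight, which is why it will be harmless.

*Proof.* Let $w=u/\rho$, and let $z,f,J$ be as in Lemma 3.

*Interior terms.* Since $1<k<2$, Young's inequality gives
$$
f\,(kz-Bz)\le\lambda^{-1}f^2+\lambda(Bz)^2+2\lambda z^2.
$$
By (8) and the inequality $se^s\ge-1$, applied with $s=2\lambda\phi$,
$$
2k\lambda^2hz^2\ge2k\lambda^2r^2z^2+2k\lambda\,(2\lambda\phi\,e^{2\lambda\phi})\,w^2\ge2\lambda^2r^2z^2-4\lambda w^2.
$$
Insert these two bounds, (7) and (9) into (5):
$$
\lambda^{-1}f^2+4\lambda w^2+\operatorname{Div}J\ge(1-c)\big(|Dz|^2+\lambda^2|D\phi|^2z^2\big)+\big(y^{-2}+2r^2\lambda^2-2\lambda-C\big)z^2.
$$
Since $e^{\lambda\phi}Dw=Dz-\lambda zD\phi$, for large $\lambda$ the right side is at least $\frac{1-c}2e^{2\lambda\phi}(|Dw|^2+y^{-2}w^2)$.

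Multiply by $m$ and use (4). The resulting error $C\lambda^{-1}e^{2\lambda\phi}\mathcal E[u]$ is absorbed when $\lambda$ is large. We obtain, with $c_0>0$ independent of $\lambda$,
$$
c_0\,e^{2\lambda\phi}\mathcal E[u]\le e^{2\lambda\phi}|Pu|^2+4\lambda u^2+\operatorname{div}_{t,x}(mJ). \tag{13}
$$

*Boundary terms.* Choose $\varepsilon_0<\delta$ so that (10) holds on $\{d<\varepsilon_0\}$. The outward normal of $\Omega_\varepsilon$ is $-\nabla y$. So the integral over $M_\varepsilon$ of the last term in (13) equals $\int_{\Sigma_\varepsilon}G$, where
$$
G=m\phi_\nu|\nabla z|^2-m(Bz-kz)z_\nu-m\phi_\nu\big(z_t^2+(\lambda^2h+k\lambda)z^2\big)+\tfrac12m(\mathcal L\phi)_\nu z^2.
$$
By (10), $m=y^{2+a}$ and $y^2|h|\le Cy^{2-2a}\le C$,
$$
G\le-\tfrac{1-a}2y^2|\nabla z|^2+C\big(y|\nabla z|+y|z_t|+|z|\big)\,y|z_\nu|+Cy^2z_t^2+C_\lambda z^2.
$$
By Young's inequality, the first term absorbs the factor $y|\nabla z|$ in the second. Since $z=e^{\lambda\phi}y^{-1-a/2}u$, and $\phi$ and $y|D\phi|$ are bounded, we conclude that
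$$
G\le C_\lambda\big(y^2z_t^2+y^2z_\nu^2+z^2\big)\le C_\lambda\,y^{-a}\big(u_t^2+u_\nu^2+y^{-2}u^2\big).
$$
Integrating (13) now gives (12). $\blacksquare$

## 5. Observability

### Proof of Theorem 2

Write
$$
E(t)=\int_{\Omega_\varepsilon}\mathcal E[u](t,x)\,dx,\qquad S=\int_{M_\varepsilon}|Pu|^2+b_\varepsilon[u].
$$
Because $\sigma<0$, we have $\partial_t\mathcal E[u]=2\operatorname{div}(u_t\nabla u)-2u_t(\Box u+\sigma d^{-2}u)$. Therefore
$$
|E'|\le CE+\int_{\Omega_\varepsilon}|Pu|^2+\int_{\partial\Omega_\varepsilon}(u_t^2+u_\nu^2).
$$
As $\varepsilon<1$, Gronwall's inequality gives
$$
E(s)\le C\big(E(t)+S\big)\qquad\text{for all }s,t\in[-T,T]. \tag{14}
$$

Choose $T_1<T$ and $c\in(0,1)$ with $\sqrt c\,T_1>R$. The set of $x_0\in\Omega$ with $\sup_{x\in\Omega}|x-x_0|<\sqrt c\,T_1$ is open and nonempty. Take two distinct points $x_1,x_2$ in it, and put $r=|x_1-x_2|/4<T_1$. Let $\phi_1,\phi_2$ be the weights (6) centred at $x_1,x_2$, with $\delta$ so small that also $2\delta^{1-a}\le r^2$. Every point is at distance at least $2r$ from one of the two centres. Hence
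$$
\max(2\phi_1,2\phi_2)\ge r^2\quad\text{for }|t|\le r,\qquad\qquad \phi_1,\phi_2\le0\quad\text{for }|t|\ge T_1.
$$

Let $\zeta\in C_c^\infty(-T,T)$ equal $1$ on $[-T_1,T_1]$. Then $b_\varepsilon[\zeta u]\le Cb_\varepsilon[u]$. The function $P(\zeta u)-\zeta Pu$ is bounded by $C\mathcal E[u]^{1/2}$ and supported in $\{|t|\ge T_1\}$, where $e^{2\lambda\phi_j}\le1$. Apply (12) to $\zeta u$ with each of the two weights, and add:
$$
e^{\lambda r^2}\int_{-r}^rE(t)\,dt\le C\lambda\int_{-T}^TE(t)\,dt+C_\lambda S.
$$
Using (14) on both sides, we get
$$
E(0)\le C\lambda e^{-\lambda r^2}E(0)+C_\lambda S.
$$
Fix $\lambda$ so large that $C\lambda e^{-\lambda r^2}\le\frac12$. Since $E(0)$ is finite, (3) follows. $\blacksquare$

### Proof of Theorem 1

We have $d^{-a/2}u_\nu=d^{-a}(d^{a/2}u)_\nu-\frac a2d^{-1-a/2}u$. So (1) gives $d^{-a/2}u_\nu\to-\frac{2+a}{2(1+a)}\mathcal Nu$, and therefore
$$
\lim_{\varepsilon\to0}b_\varepsilon[u]=\frac{4+(2+a)^2}{4(1+a)^2}\int_{(-T,T)\times\Gamma}(\mathcal Nu)^2. \tag{15}
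$$
Fix $T'\in(R,T)$. If $u\in C^2((-T,T)\times\Omega)$, apply Theorem 2 with $T'$ in place of $T$, and let $\varepsilon\to0$. Then (2) follows from (15), monotone convergence and the boundedness of $d$.

For a general solution, fix a small $s>0$ and let $u_j$ be mollifications of $u$ in $(t,x)$. The equation gives $\Box u\in L^2_{\rm loc}$, and $\Box$ commutes with mollification. So on $(-T',T')\times\Omega_s$ we have $u_j\to u$ in $H^1$ and $Pu_j\to0$ in $L^2$. By continuity in time, the Cauchy data at $t=0$ converge in $H^1(\Omega_s)\times L^2(\Omega_s)$.

Apply (3) to $u_j$, with $T'$ in place of $T$, and average over $\varepsilon\in(s,2s)$. By the coarea formula, the averaged boundary term is a volume integral that is continuous in $H^1$. Letting $j\to\infty$ gives
$$
\int_{\Omega_{2s}}\mathcal E[u](0,x)\,dx\le\frac Cs\int_s^{2s}b_\varepsilon[u]\,d\varepsilon.
$$
Now let $s\to0$ and use (15). $\blacksquare$

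## 6. The hypothesis of Jena and Shao implies convexity

Let $Y$ be a convex boundary defining function for $\Omega$. It is positive and tends to $0$ at $\Gamma$, so it has a maximum in each component of $\Omega$. Since it has only one critical point, $\Omega$ is connected and that point is the strict global maximum.

On a nontrivial segment $[x,x']\subset\Omega$, the function $Y$ cannot attain its minimum at an interior point. Such a point would not be the critical point, the segment would be tangent to the level set there, and the second derivative along the segment would be negative. Hence $Y\ge\min(Y(x),Y(x'))$ on $[x,x']$.

The sets $\{Y\ge s\}$, $s>0$, are compact. So the set of pairs $(x,x')$ with $[x,x']\subset\Omega$ is closed in $\Omega\times\Omega$. It is also open and nonempty, hence it is all of $\Omega\times\Omega$. Thus $\Omega$ is convex, and Theorem 1 implies [JS, Theorem 1.14].
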